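# Dual volumes determine a centered ellipsoid: a proof by level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Myroshnychenko, Tatarko and Yaskin proved that an origin-centered ellipsoid in $\mathbb R^n$ is determined up to congruence by its dual volumes $\widetilde V_1,\dots,\widetilde V_n$. We give a half-page proof. The dual volumes are proportional to the moments of a single function on the unit ball, and the superlevel sets of this function are ellipsoids. The proof needs no Gaussian integrals and no Gamma function. It also covers real orders in $(-2,n]$ without analytic continuation.

## 1. Introduction

Let $n\ge2$. Every ellipsoid in $\mathbb R^n$ centered at the origin has the form
$$E_A=\{x:\langle Ax,x\rangle\le1\},$$
with $A$ symmetric and positive definite. Its radial function is $\rho_A(\theta)=\langle A\theta,\theta\rangle^{-1/2}$. Its dual volumes, in the sense of Lutwak [4], are
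$$\widetilde V_s(E_A)=\frac1n\int_{S^{n-1}}\rho_A(\theta)^s\,d\theta,\qquad s\in\mathbb R .$$
In particular,
$$\widetilde V_n(E_A)=\operatorname{vol}(E_A)=\kappa_n(\det A)^{-1/2},$$
where $\kappa_n$ is the volume of the unit ball.

**Theorem 1** (Myroshnychenko, Tatarko, Yaskin [5]). *If $\widetilde V_k(E_A)=\widetilde V_k(E_B)$ for $k=1,\dots,n$, then $E_A$ and $E_B$ are congruent.*

### Previous work

Theorem 1 is dual to a conjecture of Gusakova and Zaporozhets on intrinsic volumes. That conjecture was proved for $n=3$ by Petrov and Tarasov [8], and recently for all $n$ by Myroshnychenko, Tatarko and Yaskin [6]. The latter paper does not reprove Theorem 1, and the only earlier proof I know is the one in [5].

That proof has two stages. The first establishes the formula
$$\widetilde V_s(E_A)=\frac{4\pi^{n/2}}{n\,\Gamma(\frac{n-s}2)\,\Gamma(\frac s2)}\int_0^\infty\frac{u^{s-1}\,du}{\sqrt{\det(I+u^2A)}},\qquad 0<s<n. \tag{$*$}$$
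To obtain it, one converts the spherical integral into a Gaussian integral over $\mathbb R^n$ and writes a negative power of the norm as a Gamma integral. One then exchanges the integrals and evaluates a product of Gaussian integrals. The second stage is a sign-change argument.

The paper [5] also treats other real orders. Negative orders use fractional derivatives and analytic continuation in $s$. Orders above $n$ use, in addition, an identity for the polar ellipsoid.

### What is new

The new ingredient is the function
$$f_A(x)=\sqrt{\frac{1-|x|^2}{\langle Ax,x\rangle}}$$
on the punctured unit ball $U=\{x\in\mathbb R^n:0<|x|<1\}$. Both its moments and its distribution function can be read off from this definition. This simplifies the argument in three ways.

1. The computation behind $(*)$ is no longer needed. The only explicit evaluation in our proof of Theorem 1 is the volume of an ellipsoid (Section 2).
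2. The same function handles orders in $(-2,0)$, with no fractional derivatives or analytic continuation. The interval $(-2,n)$ is simply the range in which $f_A$ has finite moments (Section 3).
3. The remaining extensions to other orders in [5] follow from one argument with the binomial series, without polarity (Section 4).

The concluding sign-change argument is not new. It is the one used in [5], applied here to distribution functions as in the classical method of Karlin and Novikoff [3] and Nazarov and Podkorytov [7]. I also claim no new integral formula. Identities (1) and (2) below imply $(*)$, which is a case of the classical integral representation of Carlson's $R$-function [1].

No result from these sources is assumed. Section 2 alone is a complete proof of Theorem 1.

## 2. Proof of Theorem 1

**The moments of $f_A$ are multiples of the dual volumes.** We have $f_A(r\theta)=\rho_A(\theta)\sqrt{1-r^2}/r$. So polar coordinates give, for $-2<s<n$,
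$$\int_U f_A^s\,dx=c_s\widetilde V_s(E_A),\qquad c_s=n\int_0^1r^{n-1-s}(1-r^2)^{s/2}\,dr<\infty. \tag{1}$$

**The superlevel sets of $f_A$ are ellipsoids** (open, with the center removed). For $u>0$, the inequality $f_A(x)>u$ says that $\langle(I+u^2A)x,x\rangle<1$. Hence
$$\operatorname{vol}\{f_A>u\}=\kappa_n\det(I+u^2A)^{-1/2}. \tag{2}$$

**Comparison.** Suppose that $E_A$ and $E_B$ satisfy the hypothesis but are not congruent. Then $A$ and $B$ have different characteristic polynomials, so
$$D(t)=\det(I+tB)-\det(I+tA)$$
is a nonzero polynomial. We have $D(0)=0$, and $\deg D\le n-1$ because the volumes are equal. So $D$ has $m\le n-2$ positive roots, counted with multiplicity. Write them as $u_1^2,\dots,u_m^2$ with $u_j>0$, and put
$$\varphi(u)=\int_0^u\prod_{j=1}^m(v-u_j)\,dv,\qquad F(u)=\operatorname{vol}\{f_A>u\}-\operatorname{vol}\{f_B>u\}.$$

The polynomial $\varphi$ is a linear combination of $u,\dots,u^{n-1}$. Apply (1) and the layer-cake formula $\int f^k=\int_0^\infty ku^{k-1}\operatorname{vol}\{f>u\}\,du$ to each of these monomials. The hypothesis gives
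$$0=\int_U\big(\varphi(f_A)-\varphi(f_B)\big)\,dx=\int_0^\infty\varphi'(u)F(u)\,du .$$

By (2), $F(u)$ has the same sign as $D(u^2)$. The polynomials $D(u^2)$ and $\varphi'(u)$ have the same positive roots, with the same multiplicities. Therefore $\varphi'F$ does not change sign on $(0,\infty)$ and vanishes only at the points $u_j$. Its integral cannot be zero, a contradiction. $\qquad\blacksquare$

## 3. Real orders in $(-2,n]$

**Theorem 2** ([5]). *Let $S$ be a set of $n$ nonzero numbers in $(-2,n]$. If $\widetilde V_s(E_A)=\widetilde V_s(E_B)$ for all $s\in S$, then $E_A$ and $E_B$ are congruent.*

We keep the notation $D$ and $F$. The polynomial $\varphi'$ must now be replaced by a combination of real powers. The following standard argument does this; compare [2, Lemma 19].

**Lemma.** *Suppose that $D\ne0$ has $m$ positive roots, counted with multiplicity. Then there are at most $m$ real numbers $s$ for which*
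$$\int_0^\infty u^{s-1}F(u)\,du=0, \tag{3}$$
*the integral being absolutely convergent.*

*Proof.* A nontrivial linear combination of $k+1$ distinct real powers of $u$ has at most $k$ positive zeros, counted with multiplicity. This follows by induction on $k$: divide by one of the powers, differentiate, and use Rolle's theorem.

Suppose that (3) holds for distinct $s_0,\dots,s_m$. Require $T(u)=\sum_{i=0}^m\gamma_iu^{s_i-1}$ to vanish at the positive roots of $D(u^2)$, with at least the same multiplicities. These are $m$ homogeneous linear conditions on $m+1$ coefficients, so there is a solution $T\neq0$.

By the bound above, $T$ has exactly these positive zeros, with exactly these multiplicities. Thus $TF$ does not change sign and has finitely many zeros. But (3) gives $\int_0^\infty TF\,du=0$, a contradiction. $\qquad\blacksquare$

*Proof of Theorem 2.* For $a,b>0$ and $s\ne0$ of either sign,
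$$\frac{a^s-b^s}{s}=\int_0^\infty u^{s-1}\big(\mathbf 1_{a>u}-\mathbf 1_{b>u}\big)\,du ,$$
and the integrand does not change sign. Let $s\in S\setminus\{n\}$, put $a=f_A(x)$ and $b=f_B(x)$, and integrate over $U$. By (1), the double integral converges absolutely and the left side integrates to zero. Fubini's theorem gives (3).

So (3) holds for $N$ values of $s$, where $N=n-1$ if $n\in S$ and $N=n$ otherwise. In both cases $\deg D\le N$ and $D(0)=0$. A nonzero $D$ would have at most $N-1$ positive roots, contrary to the Lemma. Hence $D=0$, and the ellipsoids are congruent. $\qquad\blacksquare$

## 4. Orders outside $(-2,n]$

**Theorem 3.** *Let $p,q\ge0$ be integers, and put*
$$S_0=\{-2j:1\le j\le p\}\cup\{n+2j:0\le j<q\}.$$
*Let $S$ be a set of $n$ nonzero real numbers with $S_0\subset S\subset(-2p-2,\;n+2q)$. If $\widetilde V_s(E_A)=\widetilde V_s(E_B)$ for all $s\in S$, then $E_A$ and $E_B$ are congruent.*

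The cases $(p,q)=(0,0),(0,1),(1,1)$ are proved in [5], where further cases are indicated without a general statement. The case $n=3$, $S=\{-1,3,4\}$ is the one used there to recover the theorem of Petrov and Tarasov.

*Proof.* Let $g(v)=(1+v^2)^{-n/2}$. The ellipsoid in (2) has radial function $(1+u^2/\rho_A^2)^{-1/2}$. Computing its volume in polar coordinates gives
$$F(u)=\frac1n\int_{S^{n-1}}\big(g(u/\rho_A)-g(u/\rho_B)\big)\,d\theta. \tag{4}$$
For $\sigma\in S_0\cup\{0\}$ we have $\widetilde V_\sigma(E_A)=\widetilde V_\sigma(E_B)$. So (4) remains true when a multiple of $v^{-\sigma}$ is subtracted from $g(v)$.

The points of $S_0\cup\{0\}$ cut $(-2p-2,n+2q)$ into open intervals $(\alpha,\beta)$. With $b_j=\binom{-n/2}{j}$, assign to each interval the function
$$h(v)=\begin{cases}
g(v)-\sum_{j=0}^i b_jv^{2j}&\text{for }(-2i-2,\,-2i),\quad 0\le i\le p,\\[2pt]
g(v)&\text{for }(0,n),\\[2pt]
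g(v)-\sum_{j=0}^i b_jv^{-n-2j}&\text{for }(n+2i,\,n+2i+2),\quad 0\le i<q.
\end{cases}$$
Each such $h$ may replace $g$ in (4). The binomial series gives $g(v)=\sum_j b_jv^{2j}$ for $0<v<1$, and $g(v)=\sum_j b_jv^{-n-2j}$ for $v>1$. Hence
$$h(v)=O(v^{-\alpha})\quad(v\to0),\qquad h(v)=O(v^{-\beta})\quad(v\to\infty). \tag{5}$$

Each of the $n-p-q$ numbers $s\in S\setminus S_0$ lies in one of the intervals $(\alpha,\beta)$. For the corresponding $h$, the function $v^{s-1}h(v)$ is integrable by (5). Fubini's theorem and the substitutions $u=\rho_Av$ and $u=\rho_Bv$ give
$$\int_0^\infty u^{s-1}F(u)\,du=\big(\widetilde V_s(E_A)-\widetilde V_s(E_B)\big)\int_0^\infty v^{s-1}h(v)\,dv=0,$$
with absolute convergence. Thus (3) holds for $n-p-q$ values of $s$.

Next apply (4) and (5) to the leftmost and rightmost intervals. They give $F(u)=O(u^{2p+2})$ at zero and $F(u)=O(u^{-n-2q})$ at infinity. With $P=\det(I+u^2A)$ and $Q=\det(I+u^2B)$, identity (2) yields
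$$\kappa_nD(u^2)=F(u)\sqrt{PQ}\,\big(\sqrt P+\sqrt Q\big).$$
The factor multiplying $F(u)$ is bounded near zero and is $O(u^{3n})$ at infinity. Therefore $t^{p+1}$ divides $D(t)$, and $\deg D\le n-q$.

If $p+q=n$, this already forces $D=0$. Otherwise a nonzero $D$ would have at most $n-p-q-1$ positive roots, contrary to the Lemma. So $D=0$ in all cases, and the ellipsoids are congruent. $\qquad\blacksquare$
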